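\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\D}{\mathcal{D}_{B,\kappa}}

\begin{document}

\title[A short proof of the PBW theorem for Hopf actions]
{A short proof of the Poincar\'e-Birkhoff-Witt theorem for Hopf actions on Koszul algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


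\begin{abstract}
Walton and Witherspoon gave a criterion for the Poincar\'e-Birkhoff-Witt (PBW) property of deformations of $B\#H$, where $H$ is a Hopf algebra acting on a Koszul algebra $B$. We prove their criterion by linear algebra and a short induction. The proof exhibits free one-sided generators for the ideal of relations, and it applies to every Hopf algebra over every field.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Suppose that a Hopf algebra $H$ acts on a Koszul algebra $B$. This note gives a short proof of the theorem of Walton and Witherspoon \cite[Theorem~3.1]{WW}, which decides when the filtered algebra $\D$ of Notation~\ref{not:D} is a \emph{Poincar\'e-Birkhoff-Witt (PBW) deformation} of the smash product $B\#H$. Such deformations include the algebras of Crawley-Boevey and Holland \cite{CBH} and the symplectic reflection algebras \cite{EG}. When $H$ is the ground field, the theorem is due to Braverman and Gaitsgory \cite{BG} and to Polishchuk and Positselski \cite{PP}. Finite groups were treated by Shepler and Witherspoon \cite{SW1}, and cocommutative actions on polynomial rings by Khare \cite{Khare}.

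Several routes to theorems of this kind are known. In \cite{WW}, and in the later generalizations \cite{HVZ,SW2}, one builds a bimodule resolution, compares it with the bar resolution, and lifts a Hochschild cocycle to a graded deformation. Ardizzoni, Saracco, and \c{S}tefan \cite{ASS}, extending work of Cassidy and Shelton \cite{CS}, homogenize the relations and prove a homological criterion for the new central variable to be regular. Positselski \cite{Pos} works with a Koszul dual curved DG-ring. The most elementary argument known to us is that of \cite[Chapter~5]{PP} and of Berger and Ginzburg \cite[Theorem~3.4]{BeG}. The latter authors work over a von Neumann regular base ring, which covers semisimple $H$. This argument is the closest to ours, and we compare the two after stating the theorem.

Throughout, $k$ is any field and $\ot=\ot_k$.

\begin{notation}\label{not:data} [$H,V,I,B,W,\kappa$]
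We fix the following data.
\smallskip

\noindent (i) A Hopf algebra $H$, with coproduct $h\mapsto\sum h_1\ot h_2$ and antipode $S$. We do not require $S$ to be bijective.
\smallskip

\noindent (ii) A finite dimensional left $H$-module $V$ and a submodule $I\subseteq V\ot V$ such that $B=T_k(V)/(I)$ is Koszul. We put $W=(I\ot V)\cap(V\ot I)$.
\smallskip

\noindent (iii) Linear maps $\kappa^C:I\to H$ and $\kappa^L:I\to V\ot H$, with sum $\kappa$.
\end{notation}

\begin{notation}\label{not:D} [$\D$]
We filter the algebra
\[
\D=\big(T_k(V)\#H\big)\big/\big(r-\kappa(r)\mid r\in I\big)
\]
by placing $H$ in degree $0$ and $V$ in degree $1$.
\end{notation}

\begin{definition}\label{def:PBW}
The algebra $\D$ is a \emph{PBW deformation} of $B\#H$ if the canonical surjection $B\#H\to\gr\D$ is bijective.
\end{definition}

This is the property used in the proof in \cite{WW}. Remark~\ref{rem:abstract} and Example~\ref{ex:abstract} explain what happens if one asks only for some isomorphism of graded algebras.

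\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
For $\D$ to be a PBW deformation of $B\#H$, it is necessary and sufficient that
\begin{enumerate}
\item[(a)] $\kappa$ be $H$-invariant: $\kappa(h\cdot r)=\sum h_1\kappa(r)S(h_2)$ for all $h\in H$, $r\in I$;
\end{enumerate}
and that, for the following maps with domain $W$,
\begin{enumerate}
\item[(b)] $\Ima(\kappa^L\ot\id-\id\ot\kappa^L)\subseteq I\ot H$;
\item[(c)] $\kappa^L\circ(\kappa^L\ot\id-\id\ot\kappa^L)=-(\kappa^C\ot\id-\id\ot\kappa^C)$;
\item[(d)] $\kappa^C\circ(\id\ot\kappa^L-\kappa^L\ot\id)=0$.
\end{enumerate}
\end{theorem}

All products here are taken in $T_k(V)\#H$; for instance, $\kappa^L\ot\id$ sends $r\ot v$ to $\kappa^L(r)v$. In (c) and (d), the maps $\kappa^L$ and $\kappa^C$ are extended to $I\ot H$ by right $H$-linearity. These are the conventions of \cite[Lemma~3.4, Remark~3.5]{WW}, although the statement of (b) in that paper abbreviates $I\ot H$ to $I$; see Example~\ref{ex:b}.

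The difficulty in the theorem is that leading terms may cancel in a sum of multiples of the deformed relations. The argument of \cite{PP,BeG} analyzes these cancellations. It filters the deformed ideal by the degree of such expressions, restates the PBW property in terms of that filtration, and rewrites an arbitrary cancellation, using one operator for each position of a relation in a word. We arrange instead that no cancellation can occur. The ideal $(I)$ is a free left $T_k(V)$-module, and we deform a basis of it. The leading terms of left multiples of the deformed basis are then independent, so it remains only to see that this basis generates the deformed ideal. That comes down to three inclusions. The basis is chosen in $T_k(V)$ without regard to the action, which is why nothing need be assumed about $H$.

The ingredients have earlier sources. The form in which we use Koszulity [Lemma~\ref{lem:koszul}] and the separation of overlapping from disjoint pairs of relations come from \cite{PP,BeG}; the latter is also the pattern of Bergman's Diamond Lemma \cite{Bergman}. The freeness of $(I)$ is the graded case of Cohn's theorem on one-sided ideals of free algebras \cite[Chapter~2]{Cohn}. Our contribution is the way they are combined, and we prove each in the form needed.

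Section~\ref{sec:background} sets up notation and records two standard lemmas. The free generators are constructed in Section~\ref{sec:generators}, and Theorem~\ref{thm:intro} is proved in Section~\ref{sec:main}. Section~\ref{sec:examples} contains examples, which the proof does not use.

\section{Background on smash products and Koszul algebras}\label{sec:background}

\subsection{Smash products and leading terms}

\begin{notation}\label{not:T} [$E,N,T,F_n$]
Write $E=T_k(V)$, graded by $E_n=V^{\ot n}$, and let $N=EIE$, so that $B=E/N$. The smash product $T=E\#H$ is the vector space $E\ot H$, with subalgebras $E$ and $H$ subject to $ha=\sum(h_1\cdot a)h_2$ for $h\in H$, $a\in E$. It is graded by $T_n=E_nH$, and we put $F_n=T_0\oplus\dots\oplus T_n$. Spaces with a negative index are zero, and a product of subspaces of $T$ means the span of the products of their elements. The ideal of $T$ generated by $I$ is $NH$, and $T/NH=B\#H$.
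\end{notation}

The adjoint action $h\cdot t=\sum h_1tS(h_2)$ of $H$ on $T$ preserves degrees and restricts to the given action on $E$. By the antipode axiom,
\begin{equation}\label{eq:commute}
ht=\sum(h_1\cdot t)\,h_2\qquad(h\in H,\ t\in T).
\end{equation}

\begin{notation}\label{not:p} [$p,P,J$]
Since $IT=I\ot T$, there is a right $T$-linear map
\[
p:IT\to T,\qquad p(rt)=(r-\kappa(r))\,t\qquad(r\in I,\ t\in T).
\]
Let $P=p(I)$ and $J=TPT$, so that $\D=T/J$. Note that $p(z)-z\in F_{n-1}$ whenever $z\in IT$ is homogeneous of degree $n$.
\end{notation}

The \emph{leading term} of a nonzero element of $T$ is its nonzero homogeneous component of highest degree.

\begin{lemma}\label{lem:leading}
The algebra $\D$ is a PBW deformation of $B\#H$ if and only if the leading term of every nonzero element of $J$ lies in $NH$.
\end{lemma}

\begin{proof}
A nonzero element of $T_n$ vanishes in $\gr_n\D=F_n/(F_{n-1}+(J\cap F_n))$ exactly when it is the leading term of an element of $J$.
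\end{proof}

\subsection{Koszul algebras}

Koszulity of $B$ means that the $i$-th term of the minimal graded free resolution of $k$ is generated in degree $i$, for each $i$. Equivalently, $\Tor^B_i(k,k)$ is concentrated in degree $i$, so one may use either left or right modules \cite[Chapter~2]{PP}. We need only the case $i=3$.

\begin{lemma}\label{lem:koszul}
We have $N=IE+VN$ and $IE\cap VN=WE+IN$.
\end{lemma}

\begin{proof}
The first equality follows from $E=k+VE$. For the second, consider the maps of free right $B$-modules induced by the inclusions $IE\subseteq VE\subseteq E$:
\[
I\ot B=IE/IN\ \xrightarrow{\ d\ }\ V\ot B=VE/VN\ \longrightarrow\ B=E/N.
\]
The second map has cokernel $k$, and its kernel $N/VN$ is the image of $d$ by the first equality. The maps are injective on the generating spaces $I$ and $V$, so they begin the minimal resolution of $k$. By Koszulity, $\Ker d=(IE\cap VN)/IN$ is therefore generated by its component of degree $3$, which is $IV\cap VI=W$.
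\end{proof}

\section{Free generators for ideals of relations}\label{sec:generators}

In this section $\kappa$ is arbitrary. We choose generators of $N$ as a left ideal of $E$ and deform them by $p$.

\begin{construction}\label{const:Z} [$Z,\Phi,L$]
Choose a graded subspace $Z\subseteq IE$ with
\[
IE=Z\oplus(IE\cap VN).
\]
Define a linear map
\[
\Phi:E\ot Z\ot H\to J,\qquad a\ot z\ot h\mapsto a\,p(z)\,h,
\]
and let $L=E\,p(Z)\,H$ be its image.
\end{construction}

\begin{proposition}\label{prop:Z}
The spaces $Z$ and $L$ have the following properties.
\begin{enumerate}
\item[(i)] $IE_n=Z_{n+2}+WE_{n-1}+IN_n$ for all $n\geq0$.
\item[(ii)] The map $\Phi$ is injective, and the leading term of every nonzero element of $L$ lies in $NH$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) This follows from the choice of $Z$ and Lemma~\ref{lem:koszul}.

(ii) Since $N=IE+VN$, the choice of $Z$ gives $N=Z\oplus VN$. As $VN=V\ot N$, we may iterate:
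\[
N_n=Z_n\oplus(V\ot N_{n-1})=Z_n\oplus(V\ot Z_{n-1})\oplus(V^{\ot2}\ot Z_{n-2})\oplus\cdots.
\]
Hence multiplication $m:E\ot Z\ot H\to NH$ is an isomorphism of graded vector spaces. Let $\xi\in E\ot Z\ot H$ be nonzero, with top component $\xi_n$ of degree $n$. Then $\Phi(\xi)\equiv m(\xi_n)$ modulo $F_{n-1}$, and $m(\xi_n)\ne0$. So $\Phi(\xi)$ is nonzero, with leading term $m(\xi_n)\in NH$.
\end{proof}

\section{The Poincar\'e-Birkhoff-Witt theorem for Hopf actions}\label{sec:main}

We now prove the main result, together with a description of the ideal $J$.

\begin{theorem}\label{thm:main}
The algebra $\D$ is a PBW deformation of $B\#H$ if and only if conditions {\rm(a)--(d)} of Theorem~\ref{thm:intro} hold. In that case, $\Phi:E\ot Z\ot H\to J$ is bijective.
\end{theorem}

First we express the conditions in terms of $P$.

\begin{lemma}\label{lem:conditions}
Let $\delta=\kappa\ot\id-\id\ot\kappa:W\to F_2$.
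\begin{enumerate}
\item[(i)] Condition {\rm(a)} implies that $HP\subseteq PH$.
\item[(ii)] Conditions {\rm(b), (c), (d)} together are equivalent to $\delta(W)\subseteq PH$.
\item[(iii)] For any $\kappa$ and any $w\in W$, we have $p(w)+\delta(w)\in VP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:commute} and (a), $h\,p(r)=\sum p(h_1\cdot r)\,h_2$ for $h\in H$, $r\in I$.

(ii) The space $PH$ consists of the elements $x-\kappa^L(x)-\kappa^C(x)$ with $x\in I\ot H$. The components of $\delta(w)$ in degrees $2$, $1$, $0$ are
\[
(\kappa^L\ot\id-\id\ot\kappa^L)(w),\qquad(\kappa^C\ot\id-\id\ot\kappa^C)(w),\qquad 0.
\]
Comparing components in these three degrees gives (b), (c), (d), respectively.

(iii) As $w\in I\ot V$, we have $p(w)=w-(\kappa\ot\id)(w)$. So $p(w)+\delta(w)=w-(\id\ot\kappa)(w)$, and this lies in $VP$ because $w\in V\ot I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
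\underline{Necessity.}
Suppose that $\D$ is a PBW deformation. Since $NH$ is zero in degrees $0$ and $1$, Lemma~\ref{lem:leading} gives $J\cap F_1=0$. For $h\in H$ and $r\in I$,
\[
\kappa(h\cdot r)-h\cdot\kappa(r)=h\cdot p(r)-p(h\cdot r)\in J\cap F_1=0,
\]
which is (a). For $w\in W$, Lemma~\ref{lem:conditions}(iii) shows that $\delta(w)\in J\cap F_2$. By Lemma~\ref{lem:leading}, its component $x$ of degree $2$ lies in $IH$. Then $\delta(w)-p(x)\in J\cap F_1=0$, so $\delta(w)\in PH$. Conditions (b)--(d) follow by Lemma~\ref{lem:conditions}(ii).
\medskip

\noindent\underline{Sufficiency.}
Assume (a)--(d). By Lemma~\ref{lem:conditions},
\begin{equation}\label{eq:two}
HP\subseteq PH\qquad\text{and}\qquad p(W)\subseteq VP+PH.
\end{equation}
In view of Lemma~\ref{lem:leading} and Proposition~\ref{prop:Z}(ii), all that we must show is $J\subseteq L$. We prove that $TPF_n\subseteq L$ by induction on $n$, the case $n=-1$ being trivial.

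Let $n\geq0$ and assume that $TPF_{n-1}\subseteq L$. By the first inclusion of \eqref{eq:two},
\[
TPF_n=EPF_n=EPF_{n-1}+E\,p(IE_n)\,H.
\]
Since $ELH=L$, it is enough to show that $p(IE_n)\subseteq L$. We check this on the three summands of Proposition~\ref{prop:Z}(i):
\begin{alignat*}{2}
p(Z_{n+2})&\subseteq L,\\
p(WE_{n-1})&\subseteq(VP+PH)\,E_{n-1}&&\subseteq TPF_{n-1}\subseteq L,\\
p(IN_n)=PN_n&\subseteq P\,(TPF_{n-2}+F_{n-1})&&\subseteq TPF_{n-1}\subseteq L.
\end{alignat*}
The first line holds by the definition of $L$, and the second by \eqref{eq:two}. For the third, $N_n$ is spanned by the products $arb$ with $r\in I$, $a\in E_i$, $b\in E_j$, $i+j=n-2$, and
\[
arb=a\,p(r)\,b+a\,\kappa(r)\,b\in TPF_{n-2}+F_{n-1}.
\]
This completes the induction. As $J$ is the union of the spaces $TPF_n$, we conclude that $J=L$.
\end{proof}

\begin{remark}
The proof does not use that $V$ is finite dimensional. As in \cite{BeG}, it uses Koszulity only through the fact that $\Tor_3^B(k,k)$ is concentrated in degree $3$.
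\end{remark}

\section{Examples}\label{sec:examples}

We make Construction~\ref{const:Z} explicit for polynomial rings, and then show that the conventions in Theorem~\ref{thm:intro} are forced. Many further examples of PBW deformations are computed in \cite[Section~4]{WW}.

\subsection{Actions on polynomial rings}

Let $B=k[v_1,\dots,v_d]$, with relations $r_{ij}=v_iv_j-v_jv_i$.

\begin{example}
One may take for $Z$ the span of the elements
\[
r_{ij}\,v_{i_1}\cdots v_{i_s}\qquad(i<j,\quad s\geq0,\quad i\leq i_1\leq\dots\leq i_s).
\]
Indeed, $N/VN=\Ker(V\ot B\to B)$ has a basis consisting of the differences $v_i\ot(b/v_i)-v_j\ot(b/v_j)$, where $b$ is a monomial, $v_i$ is its variable of least index, and $v_j$ is any other variable dividing it. These are exactly the images of the displayed elements. Thus, for any $H$ and any $\kappa$ satisfying (a)--(d), the ideal $J$ has the $k$-basis
\[
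a\,(r_{ij}-\kappa(r_{ij}))\,v_{i_1}\cdots v_{i_s}\,h,
\]
where $a$ runs over the words in $v_1,\dots,v_d$ and $h$ over a basis of $H$.
\end{example}

\begin{example}\label{ex:b}
Let $d=3$, and let $H=k[c]$, with $c$ primitive, act trivially on $B$. Put $\kappa(r_{12})=v_2c$ and $\kappa(r_{23})=\kappa(r_{31})=0$; then (a) holds. The space $W$ is spanned by
\[
w=r_{12}v_3+r_{23}v_1+r_{31}v_2=v_3r_{12}+v_1r_{23}+v_2r_{31},
\]
and $\delta(w)=r_{23}c=p(r_{23})c\in PH$. So $\D$ is a PBW deformation. Since $r_{23}c\notin I\ot1$, the space $I\ot H$ in (b) cannot be replaced by $I\ot1$.
\end{example}

\subsection{Non-canonical isomorphisms}

\begin{remark}\label{rem:abstract}
The wording of \cite[Definition~0.1]{WW} asks only that $\gr\D$ and $A=B\#H$ be isomorphic as graded algebras. Conditions (a)--(d) are of course still sufficient for this. They are also necessary when $H$ is right noetherian, as it is in all the examples of \cite{WW}. To see this, compose the canonical map with an isomorphism $\gr\D\to A$ to get a surjective graded endomorphism of $A$. Each ring $A/A_{>n}$ is finitely generated as a right $H$-module, hence right noetherian, so the induced surjective endomorphism of it is injective. Therefore the canonical map is bijective. Shepler and Witherspoon \cite[Section~3]{SW2} draw the same distinction, and prove this equivalence when $H\ot H^{\mathrm{op}}$ is noetherian.
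\end{remark}

For general $H$, an abstract isomorphism does not imply (a). So the theorem must be read with Definition~\ref{def:PBW}.

\begin{example}\label{ex:abstract}
Let $H=k\langle x_1,x_2,\dots\rangle\ot k[y_1,y_2,\dots]$, with all generators primitive, act trivially on $B=k[u,v]$. Put $r=uv-vu$ and $\kappa(r)=x_1$. Condition (a) fails, since $x_2\cdot\kappa(r)=x_2x_1-x_1x_2\neq0=\kappa(x_2\cdot r)$.

In $\D$, the element $x_1=uv-vu$ commutes with the image of $H$. Hence $\D$ is also the filtered algebra defined by the same relation over the quotient Hopf algebra
\[
\overline H=k\langle x_2,x_3,\dots\rangle\ot k[x_1,y_1,y_2,\dots].
\]
Over $\overline H$, condition (a) holds because $x_1$ is central, and (b)--(d) hold because $W=0$. By Theorem~\ref{thm:main}, $\gr\D\cong B\ot\overline H$. Since $\overline H\cong H$, the graded algebras $\gr\D$ and $B\#H$ are isomorphic.
\end{example}

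\end{document}
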